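\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\def\endpf{\hbox{\vrule height1.5ex width.5em}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\Sph}{{\mathbb S}}
\newcommand{\ov}{\overline}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\title{\bf Degenerate Segre Varieties and Non-embeddability into Spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

One way to understand a class of geometric objects is to realize them
inside a standard model. For strongly pseudoconvex hypersurfaces the
model is the sphere, and it was long unknown whether every compact
real-algebraic one embeds holomorphically into some sphere. Huang and
Xiao [HX] showed that this is false. They proved that certain
hypersurfaces $M_\epsilon\subset\CC^2$, introduced by Huang--Li--Xiao
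[HLX], admit no non-constant local holomorphic map into a sphere of
any dimension. This article gives a short, self-contained proof of
their theorem (Theorem \ref{main} below).

The only earlier proof that we know is the original one, and most of
its work is done in the results it quotes. A local map is algebraic by
a theorem of Huang [Hu]. It is single-valued, hence rational, by a
monodromy argument in [HLX], which rests on the analysis of branching
in Huang--Zaitsev [HZa]. It is holomorphic near $M_\epsilon$ by a
theorem of Chiappari [Ch]. Finally, the Hopf lemma is played against a
Segre variety that meets $M_\epsilon$ in a curve.

We use none of these results. By Cramer's rule, the map is rational
along Segre varieties (Section 2). These curves belong to a polynomial
family that also contains horizontal and vertical lines. So the map is
rational in each variable, and therefore rational (Section 3).
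Comparing two coefficients in a polynomial identity and applying the
maximum principle then shows that it is constant (Section 4). No
multi-valued function appears, and the poles of the map need not be
located.

The first step is known from [HLX], and the passage from separate to
joint rationality is classical; we prove both in a few lines. To our
knowledge, the degeneration to coordinate lines and the obstruction in
Section 4 are new. The argument does not require $\epsilon$ to be
small, and it also applies to strongly convex quartics arbitrarily
close to the sphere.

\section{Maps into spheres along the Segre varieties of a Hartogs hypersurface}

We write $(z,w)$ for the coordinates of $\CC^2$. For $a,b\in\CC^N$ put
$a\cdot b=\sum a_jb_j$ and $\|a\|^2=a\cdot\bar a$, and let
$\Sph^{2N-1}=\{\|a\|=1\}$. Throughout the article, $\psi(z,\bar z)$ is
a real-valued polynomial divisible by $z\bar z$, and
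\begin{equation}\label{M}
M=\{\rho=0\},\qquad \rho=|w|^2+\psi(z,\bar z)-1,
\end{equation}
is assumed to be compact, with $d\rho\ne0$ on $M$. Put
$h(z,\zeta)=1-\psi(z,\zeta)$. Then $M$ is given by
$|w|^2=h(z,\bar z)$, and
$$h(z,0)=1,\qquad \ov{h(z,\zeta)}=h(\bar\zeta,\bar z).$$
The Segre variety of a point $p=(z_0,w_0)$ with $w_0\neq0$ is the
graph of a polynomial:
$$Q_p=\{w=\phi(z)\},\qquad \phi(z)=h(z,\bar z_0)/\bar w_0 .$$

Let $F$ be a holomorphic map, defined on a connected open subset of
$\CC^2$, that sends a non-empty open piece of $M$ into $\Sph^{2N-1}$.
This piece has real dimension three, so it is not contained in
$\{w=0\}$. We may therefore restrict $F$ to a bidisc
$U=\Delta_1\times\Delta_2$ meeting $M$, with $0\notin\Delta_2$ and
$\|F\|=1$ on $M\cap U$. Write
$\bar F(\zeta,\omega)=\ov{F(\bar\zeta,\bar\omega)}$. For
$p\in M\cap U$, complexification gives
\begin{equation}\label{polar}
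F(z,w)\cdot\bar F(\zeta,\omega)=1
\quad\hbox{on }\{w\omega=h(z,\zeta)\}\hbox{ near }(p,\bar p).
\end{equation}

The next fact was observed in [HLX] (Lemma 2.5 and the remark after
it), also by means of Cramer's rule. For maps between spheres the idea
is in Forstneri\v c [For2].

\begin{proposition}\label{segre}
For each $p=(z_0,w_0)\in M\cap U$, the restriction
$G(z)=F(z,\phi(z))$ of $F$ to $Q_p$, defined near $z_0$, is rational.
\end{proposition}

{\it Proof of Proposition \ref{segre}}: For $(z,\zeta)$ near
$(z_0,\bar z_0)$, expand
$$G(z)=\sum_{k\ge0}a_k(z-z_0)^k,\qquad
\bar F\Big(\zeta,\frac{h(z,\zeta)}{\phi(z)}\Big)
=\sum_{k\ge0}b_k(z)(\zeta-\bar z_0)^k .$$
At $\zeta=\bar z_0$ the argument of $\bar F$ equals $\bar p$, whatever
$z$ is. So by the chain rule each $b_k(z)$ is a polynomial in $z$ and
$1/\phi(z)$. At $z=z_0$ the second series equals $\ov{G(\bar\zeta)}$,
so $b_k(z_0)=\bar a_k$. By (\ref{polar}),
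$G(z)\cdot b_k(z)=\delta_{k0}$.

Choose a basis $\{a_j\}_{j\in K}$ of the span of all the $a_k$ in
$\CC^N$, and write $G(z)=\sum_{j\in K}u_j(z)a_j$. Then
$$\sum_{j\in K}\big(a_j\cdot b_k(z)\big)\,u_j(z)=\delta_{k0},
\qquad k\in K .$$
The coefficients of this square system are rational in $z$. At $z_0$
its matrix is the Gram matrix $(a_j\cdot\bar a_k)$, which is
invertible. Hence the $u_j$ are rational. $\endpf$

\section{A rationality theorem for local maps into spheres}

Rationality along Segre varieties does not by itself imply
rationality. The example given in [HLX] is the function $\sqrt w$ on
$|w|^2=(1+|z|^2)^2$. In that example $h$ is a square. In our setting
$h$ has simple zeros, and at such a zero the Segre varieties, suitably
parametrized, degenerate to a vertical line.

\begin{theorem}\label{rational}
Let $M$ be as in (\ref{M}). Every holomorphic map $F$ sending an open
piece of $M$ into a sphere is rational.
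\end{theorem}

{\it Proof of Theorem \ref{rational}}: Let $f$ be a component of $F$.
For $x=(z,w,\zeta)\in U\times\CC$, consider the curve
\begin{equation}\label{curve}
\gamma_x(s)=\Big(z+s\,h(z,\zeta),\ \
w\,\frac{h\big(z+s\,h(z,\zeta),\zeta\big)}{h(z,\zeta)}\Big).
\end{equation}
By Taylor's formula the quotient equals
$1+sh_z+\frac12s^2h\,h_{zz}+\cdots$, with $h$ and its derivatives
evaluated at $(z,\zeta)$. So $\gamma_x(s)$ is a polynomial in $(x,s)$,
defined also where $h=0$, and $\gamma_x(0)=(z,w)\in U$. Hence the
Taylor coefficients of $f\circ\gamma_x$ at $s=0$ are holomorphic
functions of $x$ on all of $U\times\CC$.

\medskip
{\it Step 1: $f\circ\gamma_x$ is rational for every $x$.} A germ
$u(s)$ is a quotient of two polynomials of degree at most $n$ exactly
when the $2n+2$ germs
$$1,\ s,\ \dots,\ s^n,\ u,\ su,\ \dots,\ s^nu$$
are linearly dependent, that is, when all minors of order $2n+2$ in
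the matrix of their Taylor coefficients vanish. So the set $E_n$ of
those $x$ for which $f\circ\gamma_x$ is such a quotient is the common
zero set of a family of holomorphic functions on $U\times\CC$.

Let $T=\{(z,w,\bar z):(z,w)\in M\cap U\}$. For $x\in T$ we have
$\gamma_x(s)=(z',h(z',\bar z)/\bar w)$ with $z'=z+s|w|^2$, which
parametrizes $Q_{(z,w)}$. By Proposition \ref{segre}, the closed sets
$E_n$ cover $T$. By Baire's theorem, some $E_n$ contains a non-empty
open piece of $T$. In the local holomorphic coordinates $z$, $\zeta$,
$t=w/\sqrt{h(z,\zeta)}$, the set $T$ is $\{\zeta=\bar z,\ |t|=1\}$. It
is thus totally real of dimension three, and each open piece of it is
a uniqueness set for holomorphic functions on $U\times\CC$. Therefore
$E_n=U\times\CC$.

\medskip
{\it Step 2: $f$ is rational in each variable.} For $\zeta=0$ we have
$\gamma_x(s)=(z+s,w)$. So for each $w\in\Delta_2$, the function
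$f(\cdot,w)$ is a quotient of polynomials of degree at most $n$. If
instead $\zeta$ satisfies
\begin{equation}\label{simple}
h(z,\zeta)=0,\qquad h_z(z,\zeta)\ne0,
\end{equation}
then $\gamma_x(s)=(z,\,w+s\,w\,h_z(z,\zeta))$, and so $f(z,\cdot)$ is
rational.

Such a $\zeta$ exists for all $z$ outside a finite set $B$. Indeed,
$h(0,0)=1$, and $h(z,\bar z)$ is not everywhere positive because $M$
is bounded. So $M$ contains a point $(z_1,0)$. Since $d\rho\neq0$
there, (\ref{simple}) holds at $(z_1,\bar z_1)$. Let $g$ be an
irreducible factor of $h$ vanishing at $(z_1,\bar z_1)$. It does not
divide $h_z$, so $g$ and $h_z$ have finitely many common zeros. It
depends on $\zeta$ because $h(z,0)=1$, so $g(z,\cdot)$ has a root for
all but finitely many $z$. This proves the assertion.

\medskip
{\it Step 3: $f$ is rational.} This is the classical theorem of
Hurwitz (see [BM, Chapter IX]), whose proof here is brief. Form the
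matrix over the field $\CC(w)$ that has one row
$$\big(1,\ z,\ \dots,\ z^n,\ f(z,w),\ zf(z,w),\ \dots,\ z^nf(z,w)\big)$$
for each $z\in\Delta_1\setminus B$. For every fixed $w\in\Delta_2$ its
columns are linearly dependent. So its minors of order $2n+2$ vanish
identically, and the columns are dependent over $\CC(w)$. Clearing
denominators gives polynomials $a(z,w)$ and $b(z,w)$, not both zero,
with $a+bf=0$ on $U$. Then $b\not\equiv0$ and $f=-a/b$. $\endpf$

\section{Compact real-algebraic hypersurfaces that cannot be embedded into any sphere}

A real hypersurface is locally holomorphically embeddable into a
sphere if a holomorphic embedding, defined near one of its points,
carries a piece of it into some $\Sph^{2N-1}$. Forstneri\v c [For1]
and Faran [Fa] proved that this can fail for real-analytic strongly
pseudoconvex hypersurfaces, and Zaitsev [Za] gave explicit examples.
On the other hand, Webster [We2] embedded every Levi non-degenerate
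real-algebraic hypersurface into a hyperquadric of suitable dimension
and signature. This led to the following problem.

\begin{question}\label{question}
If a real-algebraic hypersurface in $\CC^n$ is compact and strongly
pseudoconvex, must it embed holomorphically into some $\Sph^{2N-1}$?
\end{question}

Compact non-embeddable examples with one weakly pseudoconvex point
were found in [HZa] and by Ebenfelt--Son [ES]. Perturbing a domain of
Kohn--Nirenberg type [KN], Huang--Li--Xiao [HLX] introduced the
hypersurfaces
\begin{equation}\label{Meps}
M_\epsilon=\big\{\varepsilon_0\big(|z|^8+c\,\mathrm{Re}(|z|^2z^6)\big)
+|w|^2+|z|^{10}+\epsilon|z|^2-1=0\big\},
\qquad 2<c<\tfrac{16}{7}.
\end{equation}
They ruled out embeddings into a fixed sphere when $\epsilon$ is small
in terms of its dimension. Huang--Xiao [HX] ruled out all spheres at
once for sufficiently small $\varepsilon_0$ and $\epsilon$, and so
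answered Question \ref{question} in the negative. We prove their
theorem with an explicit range of parameters.

\begin{theorem}\label{main}
Let $0<\varepsilon_0\le\frac14$ and $\epsilon>0$. Then $M_\epsilon$ is
a compact, strongly pseudoconvex, real-algebraic hypersurface in
$\CC^2$, diffeomorphic to $\Sph^3$. For every $N$, each holomorphic
map that sends an open piece of $M_\epsilon$ into $\Sph^{2N-1}$ is
constant. In particular, no open piece of $M_\epsilon$ embeds
holomorphically into a sphere.
\end{theorem}

In [HX], the smallness of $\epsilon$ makes the Segre variety $\{w=1\}$
of $(0,1)$ meet $M_\epsilon$ at further points. In the next
proposition, the role of those points is taken by $z=\infty$. The
device of comparing extreme coefficients is familiar from rational
maps between spheres (see D'Angelo [DA]).

\begin{proposition}\label{constant}
Let $M$ be as in (\ref{M}), and let $m$ be the degree of $\psi$ in the
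variable $z$. Assume that $\psi>0$ for small $z\neq0$, and that the
monomial $z^m\bar z^m$ does not occur in $\psi$. Then every rational
map $F$ sending an open piece of $M$ into $\Sph^{2N-1}$ is constant.
\end{proposition}

{\it Proof of Proposition \ref{constant}}: Write $F=P/q$ with
polynomials
$$P=\sum_{j=0}^dP_j(w)z^j,\qquad q=\sum_{j=0}^dq_j(w)z^j,
\qquad (P_d,q_d)\not\equiv0 .$$
After cancelling a power of $z$, we also have $(P_0,q_0)\not\equiv0$.
The polynomial $w\omega-h(z,\zeta)$ is irreducible, being linear in
$w$ with coprime coefficients. The complexification of
$\|P\|^2-|q|^2$ vanishes on an open piece of its zero set. Hence
\begin{equation}\label{divide}
\|P\|^2-|q|^2=\big(|w|^2-1+\psi(z,\bar z)\big)A
\end{equation}
for a polynomial $A(z,w,\bar z,\bar w)$, possibly zero, whose degrees
in $z$ and in $\bar z$ are at most $d-m<d$.

View (\ref{divide}) as an identity of polynomials in $z,\bar z$. The
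right side has no $z^d\bar z^d$ term, since $\psi$ has no
$z^m\bar z^m$ term. It has no $z^d\bar z^0$ term, since $\bar z$
divides $\psi$. Thus for all $w\in\CC$,
$$\|P_d(w)\|^2=|q_d(w)|^2,\qquad
P_d(w)\cdot\ov{P_0(w)}=q_d(w)\ov{q_0(w)} .$$
By the first identity, $q_d\not\equiv0$ and the rational map $P_d/q_d$
has norm one. So it is a constant unit vector $e$. The second identity
now reads $P_0\cdot\bar e=q_0$. For $|w|=1$, setting $z=0$ in
(\ref{divide}) gives $\|P_0\|=|q_0|$, and hence $\|P_0-q_0e\|^2=0$.
Therefore $P_0\equiv q_0e$, so that
$$q_0\not\equiv0,\qquad F(0,w)\equiv e .$$

Pick $w_1$ with $|w_1|=1$ and $q_0(w_1)\ne0$. Choose a small $r>0$,
and then a small disc $\Delta$ about $w_1$, such that $q\neq0$ on
$\{|z|\le r\}\times\Delta$ and $\rho>0$ on $\{|z|=r\}\times\Delta$.
Fix $w\in\Delta$ with $|w|<1$, and let $\Omega$ be the component of
$\{z:|z|<r,\ \rho(z,w)<0\}$ that contains $0$. By (\ref{divide}),
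$\|F(\cdot,w)\|=1$ on $\partial\Omega$, so $\|F(\cdot,w)\|\le1$ on
$\Omega$. Since $F(0,w)=e$, the maximum principle gives
$F(\cdot,w)\cdot\bar e\equiv1$, and so $F(\cdot,w)\equiv e$. This
holds for an open set of $w$. Hence $F\equiv e$. $\endpf$

\bigskip
{\it Proof of Theorem \ref{main}}: The defining function in
(\ref{Meps}) is $\rho=|w|^2+\psi-1$ with
$$\psi=\epsilon z\bar z+k+z^5\bar z^5,\qquad
k=\varepsilon_0\Big(z^4\bar z^4+\frac c2\,(z^7\bar z+z\bar z^7)\Big).$$
We have $6k\ge-6\varepsilon_0(c-1)|z|^8\ge-2|z|^8$. So on
$M_\epsilon$,
$$\frac{d}{dt}\Big|_{t=1}\rho(tz,tw)=2+6k+8|z|^{10}
\ge2-2|z|^8+8|z|^{10}>0 .$$
Also $\rho(0)=-1$, and $\rho\to+\infty$ at infinity. Hence
$M_\epsilon$ is compact, $d\rho\ne0$ on it, and each ray from the
origin meets it once, transversally. Radial projection is thus a
diffeomorphism onto $\Sph^3$. Since
$\psi_{z\bar z}\ge\epsilon+\varepsilon_0(16-7c)|z|^6>0$, the function
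$\rho$ is strictly plurisubharmonic, and $M_\epsilon$ is strongly
pseudoconvex.

The polynomial $\psi$ is divisible by $z\bar z$ and is positive for
small $z\ne0$. It has degree $7$ in $z$ and no $z^7\bar z^7$ term. So
a holomorphic map sending an open piece of $M_\epsilon$ into a sphere
is rational by Theorem \ref{rational}, and constant by Proposition
\ref{constant}. $\endpf$

\bigskip
{\bf Remark.} For $\delta>0$ and $z=x+iy$, take
$\psi=|z|^2+\delta|z|^2(|z|^2+x^2)$. The function
$$|z|^2(|z|^2+x^2)=\tfrac14(x+y)^4+\tfrac14(x-y)^4
+\tfrac32x^4+\tfrac12y^4$$
is convex. So $\{|w|^2+\psi=1\}$ is a compact strongly convex quartic,
and it tends to $\Sph^3$ as $\delta\to0$. Here $m=3$ and there is no
$z^3\bar z^3$ term. By Theorem \ref{rational} and Proposition
\ref{constant}, this hypersurface too admits only constant local
holomorphic maps into spheres.

We also mention that the general plan of passing from Segre varieties
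to the ambient space through a theorem on separate variables goes back
to Webster's algebraicity theorem [We1]; see also Sharipov--Sukhov
[SS]. The family (\ref{curve}) yields rationality, and not only
algebraicity, because it contains the coordinate lines themselves.

\end{document}
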